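# Self-Resolution Without Self-Fulfilling Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mechanisms that pay agents without observing the outcome typically have equilibria in which the answer is wrong. We determine exactly when this can be avoided. For a single question, two or more agents, and an unknown full-support prior with arbitrary correlations, we construct a mechanism whose only equilibria are those that every prior-free truthful mechanism must have. For almost every prior, these are truth-telling (up to renaming signals) and detectable silence. This yields a necessary and sufficient condition for resolving an unverifiable outcome with no wrong equilibrium. For a binary outcome and conditionally independent signals, three agents sending two bits and nineteen numbers suffice, and two agents never do. The three agents produce an exactly unbiased substitute for the outcome, so a market designed for verifiable outcomes can be run without verification and keeps the same equilibria.

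## 1. Introduction

Srinivasan, Karger and Chen [1] ask whether a market can elicit and aggregate beliefs about an outcome $Y$ that is never observed. Their market scores traders against the closing price. Its guarantee needs conditionally independent signals, and a run of later traders whose length is computed from parameters of the signal distribution. They leave dependent signals open. Moreover, every constant price is also an equilibrium of their market [1, Appendix C].

Unwanted equilibria are a central difficulty throughout elicitation without verification.

### Best previous results

- **One question, unknown prior.** Following Prelec [2], Kong and Schoenebeck [3] and Schoenebeck and Yu [4] make truth-telling the best-paid equilibrium, up to renaming. The result of [4] holds for three heterogeneous agents. These results rank the unwanted equilibria but do not remove them. Renamed equilibria [3] and uninformative equilibria [5] are known to be unavoidable.
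- **Forecasts on one question.** With conditionally independent signals and a known prior on $Y$, Kong and Schoenebeck [6] make truthful forecasting a strict equilibrium. Other equilibria remain.
- **A substitute for the outcome.** Liu, Wang and Chen [7] recover proper scoring rules in expectation, using conditional independence and one bit about the prior. They need many i.i.d. questions, with each agent using the same strategy on all of them.
- **Aggregation.** Higher-order beliefs reveal the state in large populations [8, 9]. Recent alternatives to [1] rely on verifiable or inspectable evidence [10, 11].

### What is new

To my knowledge, the following results are new. All concern a single question, and the equilibrium classifications include mixed strategies.

1. **Optimal equilibrium selection (Theorems 1 and 2).** We classify all equilibria of one prior-free mechanism, under arbitrary correlation, and show that each is unavoidable. For almost every prior, and for every prior in the model of [1], an equilibrium reveals either nothing or all the signals and their joint law.
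2. **Self-resolution beyond conditional independence (Theorem 3).** A class of models can be resolved with no wrong equilibrium if and only if it satisfies an identifiability condition. For example, almost half of the agents may have correlated errors, and the designer need not know which ones.
3. **Three agents replace the ground truth (Theorems 4 and 5).** In the model of [1], given the one bit used in [7], a three-person jury returns exact posteriors and an exactly unbiased settlement value in every non-silent equilibrium. Any positive preference for sincere voting removes silence.

## 2. Setting

There are $n\ge2$ risk-neutral agents. Agent $i$ observes $X_i$ in a finite set $S_i$ with $|S_i|\ge2$. The agents share a prior $P$ under which **every signal profile has positive probability**. The designer does not know $P$.

A mechanism maps messages to payments and an output. *Equilibrium* means Bayes–Nash equilibrium, with private, independent randomization allowed. An equilibrium is *strict* if each agent has a unique best message at each signal. Agent indices are cyclic, $\|\cdot\|$ is the $\ell^2$ norm, and $\delta_z$ is the point mass at $z$.

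The prior is *relevant* if distinct signals of an agent give distinct beliefs about $X_{-i}$. This is the usual stochastic relevance assumption.

In the *standard model*, which is that of [1]:

- $Y\in\{0,1\}$, with $\pi=P(Y=1)$;
- the signals are independent given $Y$;
- $p_i=P(Y=1\mid X_i)$ lies in $(0,1)$ and is an injective function of $X_i$.

**Definition.** A *summary* is a tuple $Z_i=g_i(X_i)$. It is *self-sustaining* if, for all $i$ and all $x,x'\in S_i$,
$$g_i(x)=g_i(x')\iff \operatorname{law}(Z_{-i}\mid X_i=x)=\operatorname{law}(Z_{-i}\mid X_i=x').$$

So each agent keeps exactly what she needs to predict what the others keep. The *empty* summary, with every $g_i$ constant, is always self-sustaining. A *full* summary, with every $g_i$ injective, is self-sustaining exactly when $P$ is relevant. A relevant prior is *rigid* if it has no other self-sustaining summaries.

**Lemma 1.** Every standard model is rigid. So is every prior satisfying

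$(*)$ for all $i\ne j$ and all $\emptyset\ne E\subsetneq S_j$, the map $x\mapsto P(X_j\in E\mid X_i=x)$ is injective.

Almost every prior satisfies $(*)$.

*Proof.* In a standard model, for any summary $Z$,
$$\operatorname{law}(Z_{-i}\mid X_i)=p_i\operatorname{law}(Z_{-i}\mid Y=1)+(1-p_i)\operatorname{law}(Z_{-i}\mid Y=0).$$
This is either constant or injective in $X_i$. It is injective whenever some $g_j$ with $j\ne i$ is injective, since $X_j$ is informative about $Y$. Relevance and rigidity follow.

Condition $(*)$ implies relevance. Suppose it holds and a self-sustaining summary has some nonconstant $g_j$. Then every other $g_i$ is injective, hence nonconstant, so $g_j$ is injective too.

Finally, $(*)$ fails only where one of finitely many polynomials vanishes. None vanishes identically, even on standard models, where
$$P(E\mid x)-P(E\mid x')=\big(P(E\mid Y=1)-P(E\mid Y=0)\big)\big(p_i(x)-p_i(x')\big).\qquad\blacksquare$$

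The next lemma is an instance of Gossner's faithful interpretations [12].

**Lemma 2.** Let $Z=g(X)$ be self-sustaining, with law $\mu$. If $\sigma$ is an equilibrium of any mechanism under the prior $\mu$, then playing $\sigma_i(g_i(X_i))$ is an equilibrium under $P$.

*Proof.* An agent with signal $x$ faces the same distribution of other agents' messages as type $g_i(x)$ faces under $\mu$. She therefore has the same best responses. ∎

Thus a mechanism with a truthful equilibrium for every relevant prior also has an equilibrium for every self-sustaining summary. (Here agents whose summary is constant count as having a single signal.) We now construct a mechanism with no other equilibria.

## 3. A mechanism with only the unavoidable equilibria

A *table* is a probability law $\mu$ on $\mathbb N^n$ such that:

- its support is a finite product $A_1\times\dots\times A_n$;
- for each $i$, the conditional laws $\mu(\cdot\mid z_i)$ of the other coordinates, for $z_i\in A_i$, are pairwise distinct.

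Let $C(\mu)$ be the Kullback–Leibler divergence of $\mu$ from the product of its marginals, and put
$$h_i(\mu)=\frac{C(\mu)}{1+C(\mu)}+\mathbb E_{Z\sim\mu}\big\|\mu(\cdot\mid Z_i)-\delta_{Z_{-i}}\big\|^2 .$$

**The table mechanism.** Agent $i$ submits a table $\mu_i$ and a label $z_i$ in the $i$-th factor of its support. She is paid
$$h_i(\mu_{i+1})-\big\|\mu_i(\cdot\mid z_i)-\delta_{z_{-i}}\big\|^2-\|\mu_i-\mu_{i+1}\|^2\ \in[-4,2].$$

Asking for the prior and punishing disagreement is a folk idea, but ordinarily the agents can agree on a false prior. Brooks [13] combined scoring and consensus incentives to prevent this in private-value environments. Here signals have no payoff relevance, so the equilibrium must also determine what the labels mean.

**Theorem 1.** For every prior $P$:

**(a)** The equilibria of the table mechanism are exactly the following profiles. For some self-sustaining summary $Z=g(X)$ with values in $\mathbb N^n$, each agent reports $Z_i$ and the true law of $Z$. Every equilibrium is pure and strict.

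**(b)** If $P$ is rigid, then in every equilibrium either all agents report their signals and the true prior, up to renaming, or all report the same one-point table.

**(c)** If $P$ is relevant, the full summaries give every agent a strictly higher expected payment than any other equilibrium. The empty summary pays zero.

*Proof.* Fix an equilibrium, possibly mixed, and let $Z$ be the random profile of labels. For agent $i$ with signal $x$, put
$$b=\operatorname{law}(Z_{-i}\mid X_i=x),\qquad \nu=\mathbb E[\mu_{i+1}\mid X_i=x].$$
Both are probability laws on countable sets. Up to a term she cannot affect, her expected payment from the message $(z,\mu)$ is the negative of
$$\|\mu(\cdot\mid z)-b\|^2+\|\mu-\nu\|^2. \tag{1}$$

*Step 1: the infimum of (1) is zero.* Choose finitely supported laws $b'$ and $\nu'$ close to $b$ and $\nu$. Choose a label $z^*$ with zero mass in the $i$-th marginal of $\nu'$. The law
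$$\mu^\varepsilon=(1-\varepsilon)\nu'+\varepsilon\,(\delta_{z^*}\otimes b')$$
is within $2\varepsilon$ of $\nu'$, and its conditional at $z^*$ is $b'$.

Enclose its support in a finite product set whose factors all have at least two elements. Tables are dense among the laws on this set, because equality of two conditionals is a nontrivial polynomial condition. Conditioning on $z^*$ is continuous at $\mu^\varepsilon$. So (1) can be made arbitrarily small.

A best response must therefore make (1) zero. Hence, almost surely,
$$\mu_i(\cdot\mid Z_i)=\operatorname{law}(Z_{-i}\mid X_i),\qquad \mu_i=\mathbb E[\mu_{i+1}\mid X_i]. \tag{2}$$

*Step 2: all agents report one fixed table.* The second identity in (2) gives
$$\mathbb E\|\mu_{i+1}-\mu_i\|^2=\mathbb E\|\mu_{i+1}\|^2-\mathbb E\|\mu_i\|^2 .$$
The right sides sum to zero around the cycle, so all tables agree almost surely. Their common value is a function of $X_1$ and also a function of $X_2$. Since every signal profile has positive probability, it is a constant $\mu$.

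The conditionals of $\mu$ are distinct. By the first identity in (2), $Z_i$ and $\operatorname{law}(Z_{-i}\mid X_i)$ therefore determine each other. So $Z_i=g_i(X_i)$, and $Z$ is self-sustaining.

*Step 3: the table is true.* Let $\zeta$ be the law of $Z$. Its support is $\prod_i g_i(S_i)$. By (2), $\zeta(\cdot\mid z_i)=\mu(\cdot\mid z_i)$ for every $i$ and every label $z_i$ in use. Comparing supports gives $A_j=g_j(S_j)$ for every $j$.

For each $i$, the ratio $\zeta(z)/\mu(z)$ equals the ratio of the $i$-th marginals, so it depends only on $z_i$. Since $n\ge2$, it is constant. Thus $\zeta=\mu$.

*Converse.* The law of a self-sustaining summary is a table. If the others report as in (a), the prescribed message is the only one that makes (1) zero. This proves (a), and (b) follows.

*Payments.* In the equilibrium with table $\mu$, each agent's expected payment is $C(\mu)/(1+C(\mu))$. The data-processing inequality gives $C(\mu)\le C(P)$. Equality requires $P(x)/\prod_iP(X_i=x_i)$ to be a function of $g(x)$. In that case signals merged by $g_i$ give the same belief about $X_{-i}$, so relevance forces every $g_i$ to be injective. This proves (c). ∎

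**Remark on silence.** The proof is unchanged if one-point tables are forbidden. Truth-telling is then the *only* equilibrium for a rigid prior, up to renaming. This is a formal gain only, since approximate equilibria near silence survive. With compact message spaces and continuous payments, silence cannot be removed: the game without signals has an equilibrium by Glicksberg's theorem, and Lemma 2 lifts it.

## 4. Compact messages and polynomial payments

Step 1 uses an unlimited supply of labels, and best responses need not exist out of equilibrium. The classification does not depend on these features. The following construction uses a finite part of the Mertens–Zamir belief hierarchy [14].

**Theorem 2.** Fix $S_1,\dots,S_n$. There is a mechanism in which each agent sends a label in $S_i$ and a point in a finite-dimensional cube, payments are polynomial, and the following hold for every $P$.

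**(a)** Every equilibrium outputs the realization and the true law of a self-sustaining summary.

**(b)** Every self-sustaining summary arises in this way, up to renaming. If $P$ is relevant, there is a strict equilibrium with truthful labels.

*Proof.* Put $D=\sum_i|S_i|$ and $B=\prod_i|S_i|^2$. Agent $i$ sends:

- a label $z_i\in S_i$, encoded as a unit vector;
- forecasts $f_i^1,\dots,f_i^{D+2}$;
- a *key* $\beta_i$, which assigns a vector in $[0,1]^{S_{-(i+1)}}$ to each label of agent $i+1$.

Write $m_i^k=(z_i,f_i^1,\dots,f_i^k)$. The target of $f_i^{k+1}$ is the vector of all monomials of degree at most $2B$ in the coordinates of $m_{-i}^k$. All coordinates lie in $[0,1]$. Let $b_i$ be the part of $f_i^1$ whose target is $\delta_{z_{-i}}$.

Agent $i$ is charged the squared errors of her forecasts, plus
$$\|\beta_i(z_{i+1})-b_{i+1}\|^2+\|\beta_{i-1}(z_i)-\delta_{z_{-i}}\|^2 .$$
Her label, her key and each of her forecasts enter separate terms of her own charge.

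**(a)** In equilibrium, each forecast is the conditional mean of its target, so it is a function of $X_i$. Hence $m_{-i}^k$ takes at most $B$ values. By polynomial interpolation, two laws with at most $B$ atoms and the same moments up to degree $2B$ coincide. So $f_i^{k+1}$ encodes $\operatorname{law}(m_{-i}^k\mid X_i)$.

The partition of $S_i$ induced by $f_i^k$ is therefore weakly refined as $k$ grows. The total number of cells lies between $n$ and $D$. So for some $k\le D$, no agent's partition changes between levels $k$ and $k+1$.

This stability persists. If each $f_j^{k+1}$ is a function of $f_j^k$, then $m_{-i}^{k+1}$ is a function of $m_{-i}^k$, and so $f_i^{k+2}$ is a function of $f_i^{k+1}$.

Put $M_i=m_i^D$ and $G_i=f_i^D$. We have shown that
$$G_i\ \text{ and }\ \operatorname{law}(M_{-i}\mid X_i)\ \text{ determine each other.} \tag{3}$$
In particular, $M_i$ and $M_{-i}$ are independent given $G_i$. Write $\gamma_j$ for the $G_j$-component of $m_j$. The ratio
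$$\frac{\Pr(M=m)}{\prod_j\Pr(M_j=m_j\mid G_j=\gamma_j)}$$
then depends on each $m_i$ only through $\gamma_i$. The support of $M$ is a product set, so the ratio is a function of $\gamma$. Summing over all $m$ with a given $\gamma$ shows that it equals $\Pr(G=\gamma)$.

So $M$ is obtained from $G$ by independent noise in each coordinate. Consequently, agent $i$'s belief about $G_{-i}$ determines her belief about $M_{-i}$. The converse holds because $G_{-i}$ is part of $M_{-i}$. By (3), $G$ is self-sustaining.

The designer observes $G$ and can also recover its law. For $j\ne i$, the forecast $f_j^{D+2}$ encodes $\operatorname{law}(m_{-j}^{D+1}\mid X_j)$. By positivity of $P$, the support of this law lists every pair $(f_i^D,f_i^{D+1})$ that agent $i$ ever uses. This gives every conditional law of $G_{-i}$ given $G_i$. These conditionals determine the law of $G$, as in Step 3 above.

**(b)** Given a self-sustaining summary, let each agent's label be a fixed representative of her cell. Let all forecasts be correct, and set $\beta_{i-1}(z)=\operatorname{law}(z_{-i}\mid X_i=z)$. Each key has zero charge, and each label minimizes its expected charge, so this is an equilibrium. By induction, every $f_i^k$ induces the partition of the given summary.

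If the summary is full, every label occurs with positive conditional probability, so the keys are uniquely optimal. Relevance makes the labels uniquely optimal. ∎

## 5. Which outcomes can be self-resolved?

A *model* is now any joint law of a finite-valued outcome $Y$ and the signals, whose signal law is positive and relevant. Fix $n$ and the outcome set.

A mechanism *resolves* a class $\mathcal P$ of models if, for every $P\in\mathcal P$:

- some equilibrium outputs the posterior $P(Y\in\cdot\mid X)$ almost surely;
- every equilibrium almost surely outputs either that posterior or the symbol VOID.

**Theorem 3.** Some mechanism resolves $\mathcal P$ if and only if the following condition holds.

> **(I)** Whenever $P,P'\in\mathcal P$ and $g(X)$ is a self-sustaining summary under $P$ whose law is the signal law of $P'$, we have $P'(Y\in\cdot\mid X=g(x))=P(Y\in\cdot\mid X=x)$ for all $x$.

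For rigid models, (I) says only that two models whose signal laws agree after renaming have the same posteriors under that renaming. So **one question put to strategic agents determines the posterior exactly when infinitely many honest samples of their arbitrarily named signals would.**

*Proof.* Suppose a mechanism resolves $\mathcal P$. Take an equilibrium under $P'$ that outputs the posterior, and lift it to $P$ by Lemma 2. The lifted equilibrium outputs $P'(Y\in\cdot\mid X=g(x))$ at $x$. This is not VOID, so it must equal $P(Y\in\cdot\mid X=x)$.

Conversely, assume (I) and run the table mechanism. For each table $\mu$, fix, if possible, a model $P'\in\mathcal P$ and a coordinatewise renaming $\varphi$ that carries $\mu$ to the signal law of $P'$. If all agents report such a table, output $P'(Y\in\cdot\mid X=\varphi(z))$. Otherwise output VOID.

By Theorem 1, in any equilibrium with non-void output, $\varphi(Z)$ is self-sustaining and has the signal law of $P'$. By (I), the output is correct. In the truthful equilibrium a suitable pair $(P',\varphi)$ exists, so the output is not VOID. ∎

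**Corollary.** Let $n\ge3$ and $K\ge2$. One mechanism resolves all models with $K$ outcomes such that:

1. $P(Y=1)>\dots>P(Y=K)>0$;
2. each agent's matrix $P(X_i=x\mid Y=y)$ has rank $K$, and $(*)$ holds;
3. at least $n/2+1$ agents have $X_i$ independent of $X_{-i}$ given $Y$.

No independence is required among the remaining agents, and the designer need not know who they are.

*Proof.* These models are rigid by Lemma 1. Suppose two of them have the same signal law after renaming. By counting, some two agents $i,j$ satisfy condition 3 in both. In both models, the three blocks $X_i$, $X_j$ and $X_{-\{i,j\}}$ are independent given $Y$, and each has a likelihood matrix of rank $K$.

Kruskal's theorem [15] implies the following. If a tensor equals $\sum_{y=1}^K a_y\otimes b_y\otimes c_y$ and each of the three families is linearly independent, then the $K$ summands are unique up to order. Here the summands are $P(Y=y,X=\cdot)$, and condition 1 fixes their order. So the two models coincide, and (I) holds. ∎

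## 6. A jury of three

The general mechanisms ask for large messages. In the standard model, very little is needed.

Assume $\pi<1/2$; the case $\pi>1/2$ is symmetric. Some such bit of information is necessary, because replacing $Y$ by $1-Y$ does not change the game. The designer knows nothing else about the standard model, not even the signal sets.

Agents 1 and 2 are *voters*, and agent 3 is the *forecaster*. Throughout this section $\{i,j\}=\{1,2\}$. All messages are simultaneous.

**Messages and payments.** The forecaster sends $u_1,u_2,t\in[0,1]$. Voter $i$ sends a vote $v_i\in\{0,1\}$ and forecasts in $[0,1]$ of the eight quantities
$$u_j,\quad u_j^2,\quad u_i,\quad u_iu_j,\quad t,\quad tu_j,\quad v_j,\quad v_ju_j .$$

- The forecaster is paid $-(u_1-v_1)^2-(u_2-v_2)^2-(t-v_1v_2)^2$.
- Voter $i$ is paid $v_i(v_j-u_j)$ minus the squared errors of her eight forecasts.

Adding a constant makes all payments nonnegative. A yes vote is a bet that the other vote will exceed its forecast, in the spirit of the surprisingly popular rule [8] and Bayesian markets [16].

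**Decoding.** The forecaster's possible reports lie on a line. On that line, the two votes are uncorrelated exactly at the points that correspond to knowing $Y$. The decoder finds those two points.

For each voter $i$, treat her forecasts as expectations $\tilde{\mathbb E}$, with corresponding variances and covariances.

1. If $\widetilde{\operatorname{Var}}(u_j)\le0$, output VOID. Otherwise let $L(s)$ and $T(s)$ be the least-squares regression lines of $u_i$ and of $t$ on $u_j$.
2. Let $s_0\ne s_1$ be the two real roots of $T(s)-sL(s)$. Put $\psi(s)=(s-s_0)/(s_1-s_0)$.
3. Compute
$$q=\psi(\tilde{\mathbb E}v_j),\qquad \ell=\frac{\widetilde{\operatorname{Cov}}(u_j,v_j)}{(s_1-s_0)^2\,q(1-q)},\qquad \rho=\frac{\psi(\tilde{\mathbb E}u_j)-\ell q}{1-\ell},$$
ordering the roots so that $\rho<1/2$.

Output VOID if any step is undefined. Otherwise report $q$ as voter $i$'s posterior. From voter 1's decoding, also report $\rho$ as the prior, $\psi(u_2)$ as the forecaster's posterior, and
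$$\hat Y=\psi(v_2)$$
as the *settlement value*.

Call voter $i$ *sincere* if she votes 1 when $p_i>\pi$ and 0 when $p_i<\pi$. Call her *reversed* if she does the opposite, and *silent* if her vote is independent of $Y$.

**Theorem 4.** In every standard model with $\pi<1/2$:

**(a)** In every equilibrium the voters are both sincere, both reversed, or both silent. All three cases occur. If no voter has a signal with $p_i=\pi$, there are exactly two non-silent equilibria, and both are strict.

**(b)** Silent equilibria output VOID. Every other equilibrium outputs $\pi,p_1,p_2,p_3$ exactly. Its settlement value is a fixed function of $v_2$ and satisfies $\mathbb E[\hat Y\mid Y]=Y$.

**(c)** Suppose each voter gains an extra $\varepsilon>0$, however small, from voting sincerely. Then an equilibrium exists, and **every** equilibrium gives the correct, non-void outputs in (b).

Moreover:

**(d)** No two-agent mechanism resolves this class of models. The same holds if the required output is an unbiased settlement value instead of the posterior.

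*Proof.* Fix any voting strategies, and put
$$a_i=\mathbb E[v_i\mid Y=0],\qquad d_i=\mathbb E[v_i\mid Y=1]-a_i .$$
Optimal forecasts are conditional means and are unique. By conditional independence,
$$u_i=a_i+d_ip_3,\qquad t=(1-p_3)a_1a_2+p_3(a_1+d_1)(a_2+d_2). \tag{4}$$

Let $\lambda=\mathbb E[p_3\mid Y=1]-\mathbb E[p_3\mid Y=0]$. Since $\operatorname{Cov}(p_3,Y)=\operatorname{Var}(p_3)$,
$$\lambda=\frac{\operatorname{Var}(p_3)}{\pi(1-\pi)}=1-\frac{\mathbb E[p_3(1-p_3)]}{\pi(1-\pi)}\in(0,1).$$
The quantity $\mathbb E[p_3\mid X_i]$ is affine in $p_i$, with slope $\lambda$ and mean $\pi$. So
$$\mathbb E[p_3\mid X_i]=\pi+\lambda(p_i-\pi). \tag{5}$$

**(a)** By (4) and (5), voter $i$'s gain from voting 1 rather than 0 is
$$\mathbb E[v_j-u_j\mid X_i]=d_j(1-\lambda)(p_i-\pi). \tag{6}$$
Also,
$$\pi(1-\pi)d_i=\operatorname{Cov}(v_i,Y)=\mathbb E[v_i(p_i-\pi)].$$
Hence a sincere voter has $d_i>0$, and a reversed voter has $d_i<0$.

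If $d_j>0$, then (6) makes voter $i$ sincere. So $d_i>0$, and voter $j$ is sincere too. If $d_j<0$, both are reversed by the same argument. The only remaining case is $d_1=d_2=0$.

Conversely, by (6), sincere, reversed and constant votes each form an equilibrium when paired with correct forecasts. Without ties, (6) never vanishes in the first two cases. This gives uniqueness within each case, and strictness.

**(b)** If $d_j=0$, then $u_j$ is constant and the output is VOID.

Suppose instead that $d_1d_2\ne0$. Given $X_i$, the variable $p_3$ is nonconstant, so $u_j$ has positive variance. By (4), $u_i$ and $t$ are affine functions of $u_j$, and regression recovers these functions exactly. For any real $p$, substituting $s=a_j+d_jp$ gives
$$T(s)-sL(s)=d_1d_2\,p(1-p).$$
So the roots are $a_j$ and $a_j+d_j$.

Take $s_0=a_j$. Then $\psi(u_j)=p_3$ and $q=p_i$. By conditional independence,
$$\operatorname{Cov}(u_j,v_j\mid X_i)=\lambda d_j^2\,p_i(1-p_i),$$
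so $\ell=\lambda$. Now (5) gives $\rho=\pi$.

Exchanging the roots replaces $\psi,q,\rho$ by $1-\psi,\,1-q,\,1-\rho$ and leaves $\ell$ unchanged. Since $\pi<1/2$, the decoder does choose $s_0=a_j$. Finally,
$$\hat Y=(v_2-a_2)/d_2,$$
whose conditional mean given $Y$ is $Y$.

**(c)** The sincere equilibrium persists, and forecasts are still conditional means in every equilibrium. Suppose $d_j=0$ in some equilibrium. Then (6) vanishes, so the preference makes voter $i$ sincere, and $d_i>0$. Both of voter $j$'s incentives now favor sincerity, so $d_j>0$, a contradiction. Thus $d_1d_2\ne0$, which is all that the decoding argument used.

**(d)** Consider two standard models with two binary signals.

| $\pi$ | $P(X_i=1\mid Y=0)$ | $P(X_i=1\mid Y=1)$ |
|---|---|---|
| $1/5$ | $0.44$ | $0.74$ |
| $1/10$ | $0.46$ | $0.86$ |

In both, the signals have means $1/2$ and covariance $0.0144$, so they have the same joint law. Any mechanism therefore has the same equilibria and output distributions in both. A correct posterior or an unbiased settlement value has mean $\pi$. So an equilibrium that always gives a correct output in one model is wrong in the other. ∎

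## 7. Running a market without verification

Consider any finite-horizon market game among risk-neutral traders who are not jurors. Trader $k$'s payoff is $U_k(h,Y)$, where $h$ is the trading history. Let $W$ denote all the traders' information. Traders may trade repeatedly, bluff, and hold arbitrarily correlated signals.

To make this market self-resolving, collect the jury's messages and keep them sealed until trading ends. If the output is VOID, cancel all trades. Otherwise give trader $k$ the payoff
$$(1-\hat Y)\,U_k(h,0)+\hat Y\,U_k(h,1). \tag{7}$$
This is the debiasing formula of [7, 17]. The jury supplies its error rates exactly, from a single question.

**Theorem 5.**

**(a)** Suppose $W$ is independent of $X_2$ given $Y$. Given any non-silent jury equilibrium, the traders have the same expected payoffs as in the verified market, under every strategy profile. The two markets have the same Nash equilibria and the same perfect Bayesian equilibria.

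**(b)** Run $2f+1$ juries, counting a void output as 0. Set
$$\hat Y^*=\operatorname{Maj}(\hat Y_1,\dots,\hat Y_{2f+1}),$$
where $\operatorname{Maj}$ is the multilinear polynomial that equals majority on $\{0,1\}^{2f+1}$. Suppose $f+1$ of the juries play non-silent equilibria. Let $R$ consist of $W$ and the signals and outputs of the other $f$ juries, which may behave arbitrarily. If the $f+1$ settlement values and $R$ are mutually independent given $Y$, then
$$\mathbb E[\hat Y^*\mid Y,R]=Y .$$

*Proof.* (a) The history depends only on $W$ and on randomization within the market. The value $\hat Y$ depends only on $X_2$ and voter 2's private randomization. Hence $\mathbb E[\hat Y\mid Y,W,h]=Y$, whatever the traders do.

Averaging (7) over the sealed messages therefore gives $U_k(h,Y)$ at every terminal node. The traders' actions and information sets are unchanged, so they play the same game.

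(b) Condition on $(Y,R)$. By independence and multilinearity, taking the expectation replaces each of the $f+1$ settlement values by $Y$. What remains is a multilinear polynomial in the other $f$ outputs. It equals $Y$ on $\{0,1\}^f$, so it equals $Y$ identically. ∎

**The problem posed in [1].** Take $n\ge3$ agents in a standard model with $\pi<1/2$. Put three on the jury, and let the others trade once each under a logarithmic market scoring rule. By (a), each trader's unique best response is her posterior. The closing price is therefore the posterior given all the traders' signals. Multiplying its odds by
$$\prod_{i=1}^3\frac{p_i/(1-p_i)}{\pi/(1-\pi)}$$
gives the exact posterior odds given all $n$ signals. This holds in every equilibrium with a non-silent jury, and under the hypothesis of Theorem 4(c) it holds in every equilibrium.

**Jurors with stakes.** Use (b) with $f=1$ and nine conditionally independent jurors. No deviation by one juror changes her conditional expectation of $\hat Y^*$. Sincere play therefore remains an equilibrium when jurors hold fixed market positions of any size.

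**Bounded payments.** An exactly unbiased settlement value must sometimes leave $[0,1]$, because a nonnegative statistic with mean zero given $Y=0$ vanishes at every signal profile. To keep payments bounded, multiply (7) by $|s_1-s_0|=|d_2|$. This rescales the traders' game by a positive constant and makes both weights at most 1 in absolute value. Payments are then at most $2\sup|U_k|$ in absolute value.

## 8. Limitations

The results assume a common prior with full support and exact best responses. I do not prove quantitative guarantees for approximate equilibria, and the jury's decoder is ill-conditioned when the votes are nearly uninformative or $\pi$ is near $1/2$. The messages in Theorem 2 have very high dimension. Agents who pool their signals before reporting are outside the model, except for the corrupt juries in Theorem 5(b). Those juries cannot bias the settlement value, but they can increase its variance.

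## References

1. S. Srinivasan, E. Karger, Y. Chen. Self-resolving prediction markets for unverifiable outcomes. arXiv:2306.04305.
2. D. Prelec. A Bayesian truth serum for subjective data. *Science*, 2004.
3. Y. Kong, G. Schoenebeck. Equilibrium selection in information elicitation without verification via information monotonicity. arXiv:1603.07751.
4. G. Schoenebeck, F.-Y. Yu. Two strongly truthful mechanisms for three heterogeneous agents answering one question. *ACM Trans. Econ. Comput.*, doi:10.1145/3565560.
5. B. Waggoner, Y. Chen. Output agreement mechanisms and common knowledge. HCOMP, 2014.
6. Y. Kong, G. Schoenebeck. Water from two rocks: maximizing the mutual information. arXiv:1802.08887.
7. Y. Liu, J. Wang, Y. Chen. Surrogate scoring rules. arXiv:1802.09158.
8. D. Prelec, H. S. Seung, J. McCoy. A solution to the single-question crowd wisdom problem. *Nature*, 2017.
9. Y.-C. Chen, M. Mueller-Frank, M. Pai. The wisdom of the crowd and higher-order beliefs. arXiv:2102.02666.
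10. A. Osipov, N. Osipov. Collective intelligence in science. arXiv:2601.14047.
11. Evidence markets. arXiv:2606.07434.
12. O. Gossner. Comparison of information structures. *Games Econ. Behav.*, 2000.
13. B. Brooks. Extracting common knowledge: strengthening a folk argument. Working paper (cited from memory).
14. J.-F. Mertens, S. Zamir. Formulation of Bayesian analysis for games with incomplete information. *Int. J. Game Theory*, 1985.
15. J. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions. *Linear Algebra Appl.*, 1977.
16. A. Baillon. Bayesian markets to elicit private information. *PNAS*, 2017.
17. N. Natarajan, I. Dhillon, P. Ravikumar, A. Tewari. Learning with noisy labels. NeurIPS, 2013.
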